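\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fill}{\textsc{Fill}}

\begin{document}

\title{\bf Truthful, Pareto Optimal and Almost Fair Matchings\\ in Large Many-to-Many Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of course seats to $n$ applicants who have arbitrary strict preferences over sets of courses. Truthfulness and Pareto optimality are commonly held to force a dictatorship in this setting, and the known fair mechanisms relax at least one of the two. We show that in large markets neither has to be relaxed. For any fixed number of courses, we construct a mechanism that is universally truthful and returns a Pareto optimal matching on every instance. When quotas grow in proportion to $n$, then for almost every limiting distribution of preferences its output is, with high probability, an exact competitive equilibrium in which all but $n^{2/3}\ln n$ applicants have nearly equal budgets. Among these applicants, envy is bounded by a single course. In contrast, on an open set of such markets, every truthful and Pareto optimal mechanism that is also non-bossy needs a constant fraction of exceptions.
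\end{abstract}

\noindent
{\bf Keywords:} course allocation, Pareto optimality, truthfulness, serial dictatorship, competitive equilibrium

\section{Introduction}

In the \emph{Course Allocation problem} (CA), a set of applicants competes for the seats of a set of courses. Each course has a quota, each applicant ranks the sets of courses she might attend, and no money changes hands. One would like a mechanism that is truthful, returns a Pareto optimal matching (POM), and shares the popular courses equitably. The usual test of equity is \emph{envy-freeness up to one course} (EF1) \cite{Bud11}.

\emph{Serial dictatorship} lets the applicants, one after another, take their best set among the courses that are still open. It is truthful and Pareto optimal, but an early applicant may obtain all the popular courses and a late one none of them. Drawing the order at random does not make the realized matching more equitable. Cechl\'arov\'a et al.\ \cite{CEF16} consider lexicographic preferences and let applicants pick one course per turn. They show that every POM arises from some order of turns, and that truthfulness holds when each applicant's turns are consecutive. Interleaved orders, which spread the popular courses more evenly, can be manipulated (see also \cite{BC12}), and they prove that no universally truthful, Pareto optimal mechanism reaches all POMs. This leaves the question of whether such a mechanism can reach the \emph{equitable} POMs.

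The evidence so far has been negative. For objects that come in single copies, truthfulness and Pareto optimality lead to a serial or sequential dictatorship when there are two applicants \cite{KM02}, and for any number of applicants when the mechanism is also group truthful or \emph{non-bossy} \cite{Pap01,EK03,Hat09}. (Non-bossiness forbids an applicant to change the assignment of others without changing her own.) See \cite{HL18} for lexicographic preferences and \cite{CY26} for recent conflicts between truthfulness and EF1. Bossy mechanisms are not covered by these characterizations, and bossy non-dictatorial examples are known in exchange economies \cite{SS81,KO02}. Nevertheless, the characterizations are usually taken to mean that a fair mechanism for CA must give up exact truthfulness or exact efficiency \cite{Bud11,NTV23}.

The positive results accordingly relax one or both. Budish's approximate competitive equilibrium from equal incomes \cite{Bud11} is EF1, but it clears the market only approximately and is truthful only in the large \cite{AB19}. Hashimoto's generalized random priority mechanism \cite{Has18} is feasible and exactly truthful, and is efficient and envy-free asymptotically. The mechanism of Nguyen, Teytelboym and Vardi \cite{NTV23}, which also works online, is EF1 for almost all applicants, is truthful up to one object, and clears the market approximately. Truthful approximations of Walrasian exchange were studied earlier in \cite{CH98,Kov02}.

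\paragraph{Our contribution.}
We show that in large markets fairness for almost everyone is compatible with \emph{exact} truthfulness and \emph{exact} Pareto optimality. Fix the number of courses and $\beta>0$. We introduce the \emph{Sliding Budget Mechanism} (SBM), which is universally truthful and returns a POM on every instance with strict preferences over sets of courses. Complementarities are allowed. Suppose that the number $n$ of applicants grows, that the quotas per applicant converge to positive numbers, and that the distribution of preferences converges. For almost every limit, with probability at least $1-1/n$ for large $n$, SBM returns an exact competitive equilibrium in which all but $n^{2/3}\ln n$ applicants have budgets in $[1,1+\beta]$ (Theorem~\ref{thm:main}). For small $\beta$ the matching is EF1 among these applicants. To our knowledge, no truthful and Pareto optimal mechanism was known to achieve this even with $o(n)$ exceptions.

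The size of the market does not explain this by itself. With two courses, there is an open set of large markets on which every non-bossy, truthful and Pareto optimal mechanism needs $n/10$ exceptions (Theorem~\ref{thm:bossy}). So non-bossiness, far from being a technical assumption, is responsible for the unfairness in these markets.

Several ingredients come from earlier work: nearly equal budgets \cite{Bud11}, estimating demand from a sample of dictators and smoothing it by random budgets \cite{NTV23}, and computing each applicant's options from the reports of the others \cite{CH98,Kov02,Has18}. What is new is a truthful way to fill every priced course to its last seat, which keeps working while the mechanism slides from nearly equal budgets to serial dictatorship. The result is an existence theorem. We do not bound the market size at which the fairness guarantee starts, and unlike \cite{CEF16} we do not allow ties.

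\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:fill} develops the procedure that fills courses exactly, and Section~\ref{sec:path} uses it to connect serial dictatorship with nearly equal budgets. We define SBM and prove its Pareto optimality in Section~\ref{sec:mech}. Incentives and fairness are treated in Section~\ref{sec:truth}, and open problems in Section~\ref{sec:future}.

\section{Preliminary definitions and notation}\label{sec:prelim}

Let $A$ be a set of $n$ applicants, $C$ a set of $m$ courses, and $q=(q_c)_{c\in C}$ the vector of integer quotas. A \emph{schedule} is a subset of $C$, identified with its incidence vector. A \emph{type} is a strict linear order on the schedules, and its top schedule is its \emph{favourite}. The finite set of all types is $\Theta$. An instance consists of $q$ and a profile $P\in\Theta^A$, whose empirical distribution we denote by $\pi_P$.

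A \emph{matching} $\mu$ assigns a schedule $\mu(a)$ to each applicant so that $\sum_a\mu(a)\le q$. A course is \emph{full} if equality holds in its coordinate. A matching is a POM if no other matching is weakly better for all applicants and strictly better for one. Applicant quotas, timetable clashes and unacceptable courses are expressed by ranking the offending schedules below $\emptyset$, since a POM never assigns such a schedule. In particular, the model contains that of \cite{CEF16} with strict preference lists. A matching is \emph{EF1 on} $A'\subseteq A$ if, for all $a,a'\in A'$, applicant $a$ weakly prefers $\mu(a)$ to $\mu(a')$ or to $\mu(a')\setminus\{c\}$ for some $c$.

A \emph{menu} is a nonempty family of schedules that is closed under taking subsets. We write $\theta(Z)$ for the best schedule of type $\theta$ in the menu $Z$. A deterministic mechanism is \emph{truthful} if no applicant can ever obtain a better schedule by misreporting. A sufficient condition is that each applicant receives her best schedule, according to her report, in a menu that does not depend on her report. (This remains sufficient if applicants may drop courses afterwards.) A randomized mechanism is \emph{universally truthful} if it is a lottery over truthful deterministic ones.

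A \emph{price} is a vector $p\in\RR^C_{\ge0}$. We put $p(x)=\sum_{c\in x}p_c$ and $F(p)=\{c:p_c=0\}$. Courses in $F(p)$ are \emph{free} and the others are \emph{priced}. The \emph{budget sets} of $p$ are the menus $Z(p,B)=\{x:p(x)\le B\}$ with $B\ge0$, and $\cB(p)$ is the family of all of them. Observe that $2^C\in\cB(p)$, and that for any menu $Z$,
\begin{equation}\label{eq:strict}
Z\in\cB(p)\iff p(x)<p(x')\text{ for all }x\in Z,\ x'\notin Z.
\end{equation}
Hence $\cB(p)\subseteq\cB(p')$ for every price $p'$ close enough to $p$. We say that $p$ \emph{supports} $\mu$ if every priced course is full and each applicant $a$ receives her best schedule in some $Z(p,B_a)$. We call $B_a$ her \emph{budget}. The next lemma is standard; its second part is due to Budish \cite{Bud11}.

\begin{lemma}\label{lem:welfare}
A matching $\mu$ supported by a price is a POM. If $\beta\le1/m$, then $\mu$ is EF1 on the applicants whose budgets lie in $[1,1+\beta]$.
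\end{lemma}
\begin{proof}
A dominating matching gives each applicant either the same schedule or a strictly dearer one, and the latter at least once. Its total price then exceeds $\sum_ap(\mu(a))=\sum_cp_cq_c$, which is impossible.

Let $a,a'$ have budgets in $[1,1+\beta]$ and let $x=\mu(a')$. If $a$ prefers $x$ and every $x\setminus\{c\}$ to $\mu(a)$, then all these schedules cost more than $1$. Since $p(x)\le1+\beta$, we get $p_c<\beta$ for all $c\in x$. Thus $1<p(x)<m\beta\le1$, a contradiction.
\end{proof}

We now describe the markets on which fairness will be guaranteed. Let $\pi$ be a distribution on $\Theta$. It is \emph{rich} if, for each course $c$, it gives positive mass to the types that prefer $\{c\}$ to every schedule not containing $c$. For lexicographic preferences, this says that each course is the first choice of a positive share of the applicants. The \emph{demand} from a menu is $D_\pi(Z)=\sum_\theta\pi(\theta)\,\theta(Z)\in[0,1]^C$.

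For a nonempty family $\cL$ of menus and $F\subseteq C$, let
\begin{align*}
\Pi(\cL,F)&=\{p\in\RR^C_{\ge0}:\ \cL\subseteq\cB(p),\ F\subseteq F(p)\},\\
K_\pi(\cL,F)&=\operatorname{conv}\{D_\pi(Z):Z\in\cL\}+\RR^F_{\ge0},
\end{align*}
where $\RR^F_{\ge0}$ denotes the nonnegative vectors that vanish outside $F$. We call $(\cL,F)$ a \emph{frame} if $\Pi(\cL,F)\neq\emptyset$. There are finitely many frames. By \eqref{eq:strict}, the set $\Pi(\cL,F)$ is convex and relatively open in $\RR^{C\setminus F}_{\ge0}$. The polyhedron $K_\pi(\cL,F)$ consists of the supplies that some mixture of the menus in $\cL$ uses up, except for spare seats in $F$.

\begin{df}
A pair $(\pi,\kappa)$ with $\kappa\in\RR^C_{>0}$ is \emph{regular} if $\pi$ is rich and there is no frame $(\cL,F)$ for which $\kappa$ lies on the boundary, in $\RR^C$, of $K_\pi(\cL,F)$.
\end{df}

\begin{lemma}\label{lem:regular}
(i) If $\pi$ is rich, then $(\pi,\kappa)$ is regular for almost every $\kappa\in\RR^C_{>0}$.

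(ii) Let $\Theta'\subseteq\Theta$ contain a type that ranks $\emptyset$ first and, for each $c$, a type that ranks $\{c\}$ first and $\emptyset$ second. For every $\kappa\in\RR^C_{>0}$, the pair $(\pi,\kappa)$ is regular for almost every distribution $\pi$ on $\Theta'$.
\end{lemma}
\begin{proof}
Part (i) holds because the boundary of a polyhedron has measure zero.

In (ii), almost every $\pi$ is rich. Fix the masses of all types other than the $m+1$ named ones. Let $\alpha_c$ be the mass of the named type that ranks $\{c\}$ first, with the remainder going to the one that ranks $\emptyset$ first. Then $D_\pi(Z)_c=D'(Z)_c+\alpha_c\mathbf 1[\{c\}\in Z]$, where $D'$ does not depend on $\alpha$. A boundary point $\kappa$ of $K_\pi(\cL,F)$ lies in a face of dimension less than $m$. By Carath\'eodory's theorem, $\kappa=\sum_Z\lambda_ZD_\pi(Z)+\sigma$ for a probability vector $\lambda$ on $\cL$ and some $\sigma\in\RR^F_{\ge0}$ that together have at most $m$ nonzero entries. The number $\tau_c=\sum_{Z\ni\{c\}}\lambda_Z$ is positive: it equals $1$ if $c\in F$, and otherwise $\tau_c=0$ would give $\kappa_c=0$. Hence
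\[
\alpha_c=\Big(\kappa_c-\sigma_c-\sum_Z\lambda_ZD'(Z)_c\Big)\Big/\tau_c\qquad(c\in C).
\]
So $\alpha$ lies in one of finitely many smooth images of sets of dimension at most $m-1$. These have measure zero, and Fubini's theorem gives the claim.
\end{proof}

Part (ii) applies both to the full domain and to the lexicographic one. Until the end of the proof of Lemma~\ref{lem:market}, we fix $\beta>0$ and a regular pair $(\pi,\kappa)$. A frame is \emph{clearing} if $\kappa\in K_\pi(\cL,F)$. By regularity, $\kappa$ is then an interior point.

\section{Filling courses exactly}\label{sec:fill}

Offering suitable budget sets clears a large market approximately. We will leave a small stock of seats to be taken up by applicants set aside for this purpose. The mechanism must verify in advance that they will take the whole stock, and doing so must not give them a way to manipulate. The procedure below needs only one bit from each of them for this verification.

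A \emph{pool} is a pair $g=(Z_g,S_g)$, where $Z_g$ is a menu and $S_g$ is a nonempty set of courses with $\{c\}\in Z_g$ for all $c\in S_g$. Its \emph{reduced menu} is $Z_g^-=\{x\in Z_g:x\cap S_g=\emptyset\}$. The number $G$ of pools depends only on $m$. We order the pools once and for all by decreasing $|Z_g|$, then by decreasing $|Z_g^-|$, and otherwise arbitrarily.

A type $\theta$ is \emph{eager for} $g$ if $\theta(Z_g)$ meets $S_g$. A type that is not eager makes the same choice from $Z_g$ and from $Z_g^-$. Since $\pi$ is rich, we can fix $\delta\in(0,1)$ such that for each pool the eager types have mass at least $2\delta$.

\medskip\noindent
{\bf Procedure \Fill.} The input is an integer \emph{stock} vector $\ell$ and a queue of applicants for each pool. Go through the pools in order, and through each queue in order. Offer a member of the queue of $g$ the menu $Z_g$ if currently $\ell_c>0$ for all $c\in S_g$, and the menu $Z_g^-$ otherwise. She takes her best schedule in this menu, and it is subtracted from $\ell$.

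\medskip
A \emph{node} is a tuple $\nu=(\cL,F,w,\rho)$ consisting of a clearing frame, a \emph{weight} $w_g\ge0$ for each pool, and a \emph{reserve} $\rho_c$ for each course. The frame will describe the menus of the bulk of the applicants. The weights and reserves will describe, up to a common scale, the queue lengths and the stock.

\begin{df}\label{def:link}
Let $\nu=(\cL,F,w,\rho)$ and $\nu'=(\cL',F',w',\rho')$ be nodes, possibly equal. An input of \Fill{} is an \emph{$\varepsilon$-input between $\nu$ and $\nu'$} if, for some $U>0$ and some $(\bar w,\bar\rho)$ on the segment from $(w,\rho)$ to $(w',\rho')$:
\begin{itemize}
\item[(I1)] $\ell_c\ge U(\bar\rho_c-\varepsilon)$ for all $c$, and $\ell_c\le U(\bar\rho_c+\varepsilon)$ for all $c\notin F\cup F'$;
\item[(I2)] the queue of each pool $g$ has at most $U(\bar w_g+\varepsilon)$ members, of whom at least $U(\delta\bar w_g-\varepsilon)$ are eager for $g$;
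\item[(I3)] the queue of $g$ is empty if $w_g=w'_g=0$.
\end{itemize}
A price $p$ \emph{certifies} the run of \Fill{} on such an input if the final stock is nonnegative and vanishes on the priced courses, and $\cB(p)$ contains $\cL\cup\cL'$ and all the menus offered. The nodes are \emph{linked} if, for some $\varepsilon>0$, the run on every $\varepsilon$-input between them is certified by some price. They are \emph{connected} if a finite sequence of links joins them.
\end{df}

The certifying price may depend on the input. Links are symmetric, and they are preserved when all weights and reserves are multiplied by the same positive number.

Call a price $p$ \emph{generic} if distinct sets of priced courses have distinct prices. For generic $p$ and a priced course $c$, a \emph{$p$-pool for $c$} is a pool $g$ with $S_g=\{c\}$ and $Z_g,Z_g^-\in\cB(p)$. Such a pool has $Z_g^-=\{x:p(x)<p_c\}$. If $p_d>p_c$, then $\{d\}\notin Z_g$, and so all schedules in $Z_g$ cost less than $p_d$. Therefore \emph{the $p$-pools for dearer courses come first in our order, and a $p$-pool for $c$ never hands out a course dearer than $c$.}

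Let $r$ be any price and let $c$ be a priced course contained in every schedule of price exactly $r_c$. We call $(Z(r,r_c),\{c\})$ the \emph{standard pool} of $r$ for $c$. Its reduced menu is $\{x:r(x)<r_c\}$, so both its menus lie in $\cB(r)$. It is thus a $p$-pool for every generic $p$ close to $r$. In particular, a generic price has a pool for each of its priced courses.

\begin{df}
A node $(\cL,F,w,\rho)$ is a \emph{station at} a generic price $p$ if $p\in\Pi(\cL,F)$, only $p$-pools have positive weight, and
\begin{equation}\label{eq:station}
\sum_{d:\,p_d>p_c}W_d<\rho_c\quad\text{for all }c,\qquad\quad\rho_c<\delta W_c\quad\text{for all priced }c,
\end{equation}
where $W_c$ is the total weight of the $p$-pools for $c$.
\end{df}

Given a clearing frame with $p\in\Pi(\cL,F)$ and one $p$-pool for each priced course, we obtain a station by going through the courses in decreasing order of price and choosing first $\rho_c$ and then $W_c$ large enough.

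\begin{lemma}\label{lem:station}
Any two stations at $p$ are linked, and $p$ can be taken as the certifying price.
\end{lemma}
\begin{proof}
The inequalities \eqref{eq:station} are linear and strict, so they hold with a uniform margin along the segment. Take $\varepsilon$ small in terms of this margin and $G$. By (I3), only $p$-pools have nonempty queues, so all offered menus lie in $\cB(p)$.

Consider a course $c$. Each applicant takes at most one of its seats. By (I1), (I2) and the first inequality, its stock is still positive after the pools for dearer courses have been served. If $c$ is free, these are all the pools. If $c$ is priced, then $c\notin F\cup F'$, and by the second inequality its stock is smaller than the number of eager applicants in its own pools. In these pools each eager applicant takes a seat of $c$ while one is left, and nobody takes one afterwards. So the stock becomes exactly zero, and later pools do not change it.
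\end{proof}

The next lemma shows that exact filling can be maintained while the price moves. The delicate case is the one in which two courses change places in the price order.

\begin{lemma}\label{lem:region}
If $(\cL,F)$ is a clearing frame, then all stations at generic prices in $\Pi(\cL,F)$ are connected.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:station}, it suffices to connect one station at each price. All nodes in this proof have the frame $(\cL,F)$, and $\varepsilon$ is always taken sufficiently small.

\medskip\noindent
{\bf A free course becomes priced.} Let $r\in\Pi(\cL,F)$ be generic and let $c\in F(r)\setminus F$. Obtain $p$ from $r$ by giving $c$ a very small positive price. Then $p$ is generic, $p\in\Pi(\cL,F)$ and $\cB(r)\subseteq\cB(p)$. The pool $g=(2^{F(r)},\{c\})$ is a $p$-pool for $c$. Let $\nu$ be a station at $p$ that uses $g$ and the standard pools of $r$. Setting $w_g=0$ turns it into a station $\nu'$ at $r$.

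Consider an $\varepsilon$-input between $\nu$ and $\nu'$. As in Lemma~\ref{lem:station}, the priced courses of $r$ end with stock zero, the courses in $F(p)$ end with positive stock, and the stock of $c$ is positive when $g$ is reached. Pool $g$ cannot make it negative. If $Z_g^-$ is ever offered, the stock of $c$ is zero and $p$ certifies the run. Otherwise all offered menus lie in $\cB(r)$, and $r$ certifies it. So $\nu$ and $\nu'$ are linked.

\medskip
Repeating this step, we may restrict attention to prices whose free set is exactly $F$. Those in $\Pi(\cL,F)$ form an open convex subset of $\RR^{C\setminus F}$. Its non-generic points lie on the hyperplanes $p(X)=p(Y)$, where $X,Y$ are disjoint nonempty subsets of $C\setminus F$. Distinct pairs $\{X,Y\}$ give distinct hyperplanes. Generic prices that are not separated by a hyperplane have the same stations. After a small perturbation of its ends, a segment between two generic prices crosses the hyperplanes one at a time.

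It remains to treat a price $r\in\Pi(\cL,F)$ with free set $F$ that lies on exactly one hyperplane $r(X)=r(Y)$, and generic prices $p,p'$ very close to $r$ with the same free set, where $p(X)>p(Y)$ and $p'(X)<p'(Y)$. We may assume $|X|\le|Y|$. Every priced course $e$ with $\{e\}\notin\{X,Y\}$ has a standard pool at $r$, and it has the same position in the price order under $p$ and $p'$. We use the standard pools for all these courses. If $|X|\ge2$, we obtain a node that is a station at both $p$ and $p'$, and we are done.

So let $X=\{c\}$. The schedules of $r$-price $r_c$ are exactly $X\cup f$ and $Y\cup f$ with $f\subseteq F$. Put
\[
Z_0=\{x:r(x)<r_c\},\quad Z_X=Z_0\cup\{X\cup f:f\subseteq F\},\quad Z_Y=Z_0\cup\{Y\cup f:f\subseteq F\},
\]
and $Z_{XY}=Z_X\cup Z_Y$. The menus $Z_0$ and $Z_{XY}$ lie in $\cB(r)\subseteq\cB(p)\cap\cB(p')$, while $Z_Y\in\cB(p)$ and $Z_X\in\cB(p')$. Thus a run below is certified by $p$ or by $p'$ provided that the final stock is nonnegative and vanishes outside $F$, and that \emph{$Z_X$ and $Z_Y$ are not both offered}.

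\medskip\noindent
{\bf The case $|Y|\ge2$.} The pool $g=(Z_{XY},\{c\})$ has reduced menu $Z_Y$ and is a $p$-pool. The pool $g'=(Z_X,\{c\})$ has reduced menu $Z_0$ and is a $p'$-pool. Take a station at $p$ that uses $g$, and move the weight of $g$ to $g'$ to obtain a station at $p'$. The combined weight of $g$ and $g'$ is constant along the segment, so the argument of Lemma~\ref{lem:station} gives the required final stock. Pool $g$ precedes $g'$. If it offers $Z_Y$, then $c$ is out of stock and $g'$ never offers $Z_X$. Hence the two stations are linked.

\medskip\noindent
{\bf The case $Y=\{d\}$.} We use five pools:
\begin{gather*}
h_c=(Z_{XY},\{c\}),\qquad h_d=(Z_{XY},\{d\}),\\
g_{cd}=(Z_{XY},\{c,d\}),\qquad g_c=(Z_X,\{c\}),\qquad g_d=(Z_Y,\{d\}).
\end{gather*}
The reduced menus of $h_c$ and $h_d$ are $Z_Y$ and $Z_X$, and the other three reduce to $Z_0$. All five come after the standard pools for dearer courses and before those for cheaper ones. Among them, $h_c$ and $h_d$ come first, then $g_{cd}$, and then $g_c$ and $g_d$.

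Choose the weights and reserves for the courses dearer than $c$ and $d$ according to \eqref{eq:station}, and let $H$ be their total weight. Choose in turn
\[
\alpha>H,\qquad u>\alpha/\delta,\qquad\gamma>H+u,\qquad v>(\alpha+\gamma)/\delta .
\]
Note that $\gamma>\alpha$. Choose the weights and reserves for the cheaper courses, including the free ones, according to \eqref{eq:station} as if $W_c+W_d=u+3v$. Table~\ref{tab:cross} completes these choices to six nodes. Here $\nu^1$ is a station at $p$ and $\nu^6$ is a station at $p'$. We show that consecutive nodes are linked. All courses other than $c$ and $d$ end with the required stock, as in Lemma~\ref{lem:station}. The stocks of $c$ and $d$ are positive when the five pools are reached, since both reserves are at least $\alpha>H$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccc|cc|}
\hline
node&$h_c$&$h_d$&$g_{cd}$&$g_c$&$g_d$&$\rho_c$&$\rho_d$\\
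\hline
$\nu^1$&$u$&$0$&$0$&$0$&$v$&$\alpha$&$\gamma$\\
$\nu^2$&$u$&$0$&$v$&$v$&$v$&$\alpha$&$\gamma$\\
$\nu^3$&$0$&$0$&$v$&$v$&$v$&$\alpha$&$\gamma$\\
$\nu^4$&$0$&$0$&$v$&$v$&$v$&$\gamma$&$\alpha$\\
$\nu^5$&$0$&$u$&$v$&$v$&$v$&$\gamma$&$\alpha$\\
$\nu^6$&$0$&$u$&$0$&$v$&$0$&$\gamma$&$\alpha$\\
\hline
\end{tabular}
\caption{Weights and reserves used while $c$ and $d$ change places.}\label{tab:cross}
\end{table}

Between $\nu^1$ and $\nu^2$, pool $h_c$ brings the stock of $c$ to zero because $\alpha<\delta u$. It leaves the stock of $d$ positive because $\gamma>H+u$. Then $g_{cd}$ and $g_c$ offer only $Z_0$, and $g_d$ brings the stock of $d$ to zero because $\gamma<\delta v$. The menu $Z_X$ is never offered.

Between $\nu^2$ and $\nu^3$, and between $\nu^3$ and $\nu^4$, the queue of $h_d$ is empty. The queue of $h_c$ can be nonempty only on the first of these segments, where it leaves the stock of $c$ nonnegative and that of $d$ positive. Since $\alpha+\gamma<\delta v$, each of $g_{cd},g_c,g_d$ has more eager applicants than there are seats of $c$ and $d$ together. So after $g_{cd}$ one of the two stocks is zero and the other is nonnegative, and after $g_c$ and $g_d$ both are zero. Suppose that $Z_X$ is offered, necessarily by $g_c$. Then $c$ was still in stock after $g_{cd}$. Hence $h_c$ did not offer $Z_Y$. Moreover $d$ was out of stock after $g_{cd}$, so $g_d$ does not offer $Z_Y$ either.

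The last two links follow by exchanging the roles of $c$ and $d$.
\end{proof}

\section{Connecting serial dictatorship to nearly equal budgets}\label{sec:path}

A market with very unequal budgets behaves like a serial dictatorship. We deform such budgets into nearly equal ones and follow the equilibrium prices. We use Browder's theorem \cite{Bro60} (see also \cite{SS21}): \emph{if $Q$ is a closed cube, $J$ is a compact interval and $f:Q\times J\to Q$ is continuous, then $\{(p,L):f(p,L)=p\}$ has a connected subset that projects onto $J$.}

\begin{theorem}\label{thm:path}
There are nodes $\nu_j=(\cL_j,F_j,w^j,\rho^j)$, $0\le j\le T$, with $T\ge1$ and each linked to the next, such that:
\begin{itemize}
\item[(a)] For some distinct courses $c_1,\dots,c_k$, the node $\nu_0$ is a station at a price $p^0$ whose priced courses are $c_1,\dots,c_k$. Writing $C_j=C\setminus\{c_1,\dots,c_{j-1}\}$, we have $\cL_0\subseteq\{2^{C_1},\dots,2^{C_{k+1}}\}$, and only the pools $g_j=(2^{C_j},\{c_j\})$ have positive weight at $\nu_0$.
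\item[(b)] The node $\nu_T$ is a station at a price $p^*$, and each menu in $\cL_T$ equals $Z(p^*,B)$ for some $B\in[1,1+\beta]$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:region}, each clearing frame determines a class of mutually connected nodes. If the sets $\Pi$ of two clearing frames intersect, then they share a generic price, obtained by perturbing the positive coordinates of a common point. The two frames then determine the same class.

Let $\xi$ be uniform on $[0,1]$, and for $L>0$ put
\[
D(p,L)=\mathbb E\big[D_\pi\big(Z(p,\exp(L\xi))\big)\big].
\]
This function is continuous, since for given $(p,L)$ almost surely no schedule costs exactly $\exp(L\xi)$. Let $L_1=\ln(1+\beta)$. Choose $L_0>L_1$ so large that $m\ln m/L_0$ is smaller than $1$ and smaller than the maximum-norm distance from $\kappa$ to $K_\pi(\cL,F)$ for every frame that is not clearing.

Let $M=\exp(L_0)+1$, and let $f(p,L)$ be the point of $[0,M]^C$ nearest to $p+D(p,L)-\kappa$. Browder's theorem gives a connected set $\Gamma$ of fixed points that projects onto $[L_1,L_0]$. At a fixed point we have $p_c<M$, because $p_c=M$ implies $D(p,L)_c=0<\kappa_c$. Consequently $D(p,L)\le\kappa$, with equality on the priced courses.

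For $z=(p,L)\in\Gamma$, let $\cL_z$ consist of the values that $Z(p,\exp(L\xi))$ takes with positive probability, and let $F_z=\{c:D(p,L)_c<\kappa_c\}$. Then $(\cL_z,F_z)$ is a clearing frame and $p\in\Pi(\cL_z,F_z)$. If $z'=(p',L')\in\Gamma$ is close to $z$, then $F_z\subseteq F_{z'}\subseteq F(p')$ and $\cL_z\subseteq\cB(p')$. So $p'$ lies in the sets $\Pi$ of both frames. The class determined by $z$ is therefore locally constant, and hence constant, on $\Gamma$. It remains to find $\nu_0$ and $\nu_T$ in this class.

For (a), take $z=(p,L_0)\in\Gamma$. If a budget set $Z(p,B)$ is not of the form $2^S$, then the courses with $p_c\le B$ together cost more than $B$, so $p_c\le B<mp_c$ for some $c$. For $B=\exp(L_0\xi)$ this has probability at most $m\ln m/L_0$. Let $\cL_0$ consist of the menus of the form $2^S$ in $\cL_z$, and let $F_0=F_z$. Conditioning on these menus changes each coordinate of the expected demand by at most $m\ln m/L_0$. By the choice of $L_0$, the frame $(\cL_0,F_0)$ is clearing. It determines our class, as $p\in\Pi(\cL_0,F_0)$.

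The sets $S$ with $2^S\in\cL_0$ form a chain and contain $F_0$. We can therefore enumerate $C\setminus F_0$ as $c_1,\dots,c_k$ so that each of these sets is some $C_j$. Let $p^0_{c_j}=2^{-j}$, and let $p^0$ vanish on $F_0$. This price is generic and has every $2^{C_j}$ as a budget set. Hence $p^0\in\Pi(\cL_0,F_0)$ and each $g_j$ is a $p^0$-pool. Let $\nu_0$ be a station built from this frame and these pools.

For (b), take $z=(p,L_1)\in\Gamma$ and let $(\cL_T,F_T)=(\cL_z,F_z)$. Each menu in $\cL_z$ equals $Z(p,B)$ for some $B\in[1,1+\beta]$ that is not the price of a schedule. It then also equals $Z(p^*,B)$ for a generic $p^*\in\Pi(\cL_z,F_z)$ close enough to $p$. Let $\nu_T$ be a station at $p^*$ with this frame.
\end{proof}

\section{Constructing Pareto optimal matchings}\label{sec:mech}

We begin with an informal description. A small sample of applicants receive their favourites and provide an estimate of the type distribution. A clock measures how closely the other reports follow this estimate. If they follow it closely, the mechanism operates at $\nu_T$. As they depart from it, the mechanism slides back along the nodes of Theorem~\ref{thm:path}. At $\nu_0$ its outcome is that of a serial dictatorship, which takes over on all remaining profiles. Each applicant's role is determined by a reading of the clock that ignores her own report. These readings differ slightly, and \Fill{} absorbs the resulting error.

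\paragraph{Mixing menus.}
Fix $j\in\{0,\dots,T\}$. Since $\kappa$ is interior to $K_\pi(\cL_j,F_j)$, it is interior to a simplex with vertices $\sum_Z\lambda^i_ZD_\pi(Z)+\sigma^i$, $0\le i\le m$, where each $\lambda^i$ is a probability vector on $\cL_j$ and $\sigma^i\in\RR^{F_j}_{\ge0}$. Replace $\pi$ by $\pi'$ in these vertices. For $(\pi',y)$ near $(\pi,\kappa)$, the barycentric coordinates of $y$ in the resulting simplex are positive and depend smoothly on $(\pi',y)$. Using them to average the $\lambda^i$, we obtain a probability vector $\lambda=\Lambda^j(\pi',y)$ on $\cL_j$ with
\begin{equation}\label{eq:steer}
y-\sum_Z\lambda_ZD_{\pi'}(Z)\in\RR^{F_j}_{\ge0}.
\end{equation}
All the maps $\Lambda^j$ are defined and Lipschitz on some ball around $(\pi,\kappa)$, relative to the pairs whose first entry is a distribution. Let $\Omega$ be a strictly smaller concentric open ball such that, for all $(\pi',\kappa')\in\Omega$, we have $\kappa'\ge\kappa/2$ and the eager types of each pool have $\pi'$-mass at least $\delta$.

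Rescale the nodes so that all weights are at most $1$. For a \emph{time} $t\in[0,2T+1]$, let $(w(t),\rho(t),\Lambda_t)$ equal $(w^j,\rho^j,\Lambda^j)$ when $t\in[2j,2j+1]$, and interpolate linearly on the remaining unit intervals.

\paragraph{Roles and the clock.}
Put
\[
s=\lceil n^{2/3}\rceil,\qquad R=n^{2/3}(\ln n)^{3/4},\qquad U=\Big\lfloor\frac{n^{2/3}\ln n}{2G}\Big\rfloor .
\]
Then $s$ and $n/R$ are $o(R)$, while $R=o(U)$ and $U=o(n)$. Suppose that the applicants have been numbered. The first $s$ form the \emph{sample}, and $\hat\pi$ is the empirical distribution of their reports. They are followed by a group $A_g$ of $U$ applicants for each pool $g$. The remaining $n'=n-s-GU$ applicants are \emph{ordinary}.

The rules that follow are used when $(\hat\pi,q/n)\in\Omega$ and $n\ge n(\Omega)$. The threshold $n(\Omega)$ is chosen so that $q_c\ge s+GU$ for all $c$, and so that the estimates below, including those in Lemmas~\ref{lem:market}--\ref{lem:truth}, are valid. All implied constants depend only on the nodes, the maps $\Lambda^j$ and $\Omega$.

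Let $E_g$ be the set of types that are eager for $g$. The \emph{discrepancy} $\Delta(P)$ is the largest of the numbers
\begin{align*}
&\big|\#\{\text{reports equal to $\theta$ among the first $i$ ordinary applicants}\}-i\hat\pi(\theta)\big|,\\
&\big|\#\{\text{reports in $E_g$ among the first $i$ members of $A_g$}\}-i\hat\pi(E_g)\big|,
\end{align*}
over all $\theta$, $g$ and $i$. A report from $A_g$ thus enters $\Delta$ only through whether it is eager for $g$. The \emph{clock} is
\[
t(P)=(2T+1)\min\{1,\max\{0,\,2-\Delta(P)/R\}\}.
\]
Changing one report outside the sample changes $\Delta$ by at most $1$ and $t$ by $O(1/R)$. Fix a type $\theta_0$. For an applicant $a$ outside the sample, let $P^a$ be $P$ with her report replaced by $\theta_0$.

\paragraph{The plan.}
Given a profile $P$ and a time $t$, call the $i$th member of $A_g$ \emph{counted} if $i>Uw_g(t)+R$. Let $b$ be the sum of the favourites of the counted applicants, and put
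\[
y=\frac{q-U\rho(t)-b}{n'},\qquad\lambda=\Lambda_t(\hat\pi,y).
\]
This is well defined, since $y=q/n+o(1)$ uniformly. Cut $(0,n']$ into consecutive half-open intervals of lengths $n'\lambda_Z$, taking the menus $Z$ in a fixed order. The \emph{plan} for $(P,t)$ assigns to the $i$th ordinary applicant the menu whose interval contains $i$.

\paragraph{The market rule.}
\begin{enumerate}
\item Each ordinary applicant $a$ takes her best schedule in the menu assigned to her by the plan for $(P^a,t(P^a))$.
\item The $i$th member $a$ of $A_g$ joins the queue of $g$ if $i\le Uw_g(t(P^a))$. Queues are ordered by number.
\item The sample, and all group members who did not join a queue, take their favourites.
\item \Fill{} is run on these queues, the stock being $q$ minus the schedules taken in steps 1 and 3.
\end{enumerate}

\paragraph{The fallback rule.}
Take the plan for $(P,0)$, and let the queue of $g$ consist of the first $\lfloor Uw^0_g\rfloor$ members of $A_g$. Run serial dictatorship in the following order, breaking ties by number. First come the sample and the group members outside the queues. Then, for $j=1,\dots,k$, come the ordinary applicants whose planned menu is $2^{C_j}$, followed by the queue of $g_j$. Last come the ordinary applicants whose planned menu is $2^{C_{k+1}}$. By Theorem~\ref{thm:path}(a), this lists every applicant.

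\medskip
The rule $\phi_\Omega$ applies the market rule if $\Delta(P)\le2R$, and the fallback rule otherwise.

\begin{lemma}\label{lem:market}
If $\Delta(P)\le2R$, then the market rule returns a matching that is supported by a price. If $t(P)$ and all the times $t(P^a)$ lie in $[0,1]$, this price can be taken to be $p^0$. If they all lie in $[2T,2T+1]$, it can be taken to be $p^*$, with the budgets of all ordinary applicants in $[1,1+\beta]$.
\end{lemma}
\begin{proof}
Write $t=t(P)$. All the times $t(P^a)$ are within $O(1/R)$ of $t$, so they lie together with $t$ in one interval $[2j,2j+3]$. We show that, for any fixed $\varepsilon>0$ and large $n$, step 4 receives an $\varepsilon$-input between $\nu_j$ and $\nu_{j+1}$, with $(\bar w,\bar\rho)=(w(t),\rho(t))$.

Condition (I3) is immediate from step 2. Up to $O(U/R)$ applicants, the queue of $g$ consists of the first $\lfloor Uw_g(t)\rfloor$ members of $A_g$. Since $\Delta(P)\le2R$, at least $\delta Uw_g(t)-O(R)$ of its members are eager. As $R=o(U)$, condition (I2) follows.

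Let $b$, $y$ and $\lambda$ belong to the plan for $(P,t)$, and let $a$ be ordinary. Passing to $(P^a,t(P^a))$ changes $b$ and $U\rho(t)$ by $O(U/R)$. It therefore changes $\lambda$ by $O(1/R)$, and moves each endpoint of the intervals by $O(n/R)$. So $a$ receives her menu from the plan for $(P,t)$ unless her position is within $O(n/R)$ of one of its endpoints. There are $O(n/R)=o(R)$ such applicants. In each interval, the number of reports of type $\theta$ is within $O(R)$ of $\hat\pi(\theta)$ times its length. The schedules taken in step 1 thus sum to $n'\sum_Z\lambda_ZD_{\hat\pi}(Z)+O(R)$.

No counted applicant is in a queue, as $U/R=o(R)$. Step 3 serves the counted applicants and $O(R)$ others, so its schedules sum to $b+O(R)$. Hence the stock is
\[
\ell=U\rho(t)+n'\Big(y-\sum_Z\lambda_ZD_{\hat\pi}(Z)\Big)+O(R).
\]
By \eqref{eq:steer}, the middle term is nonnegative and vanishes outside $F_j\cup F_{j+1}$. This gives (I1).

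Since the nodes are linked, some price $p$ certifies the run. The final stock is nonnegative, so the outcome is a matching, and every priced course is full. The menus of step 1 lie in $\cL_j\cup\cL_{j+1}$, and the menu of step 3 is $2^C$. So every menu used lies in $\cB(p)$, and $p$ supports the matching.

If all the times lie in $[0,1]$, the same estimates give an $\varepsilon$-input between $\nu_0$ and itself. If they lie in $[2T,2T+1]$, they give one between $\nu_T$ and itself. The last two claims follow from Lemma~\ref{lem:station} and Theorem~\ref{thm:path}(b).
\end{proof}

We now remove the dependence on $(\pi,\kappa)$. Every regular pair has given us an open set $\Omega$ containing it, a threshold $n(\Omega)$ and a rule $\phi_\Omega$. Countably many of these sets, say $\Omega_1,\Omega_2,\dots$, cover all regular pairs.

\begin{df}
The \emph{Sliding Budget Mechanism} numbers the applicants uniformly at random and computes $\hat\pi$. If there is an index $j$ with $(\hat\pi,q/n)\in\Omega_j$ and $n\ge n(\Omega_j)$, it applies $\phi_{\Omega_j}$ for the least such $j$. Otherwise it runs serial dictatorship in the order of the numbering.
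\end{df}

Under strict preferences every serial dictatorship outcome is a POM. Lemmas~\ref{lem:welfare} and~\ref{lem:market} therefore give the following.

\begin{corollary}\label{cor:pom}
SBM returns a POM for every instance and every numbering.
\end{corollary}

\section{Truthfulness and fairness of mechanisms for finding POMs}\label{sec:truth}

We first prove two lemmas about a single rule $\phi_\Omega$, in the notation of Section~\ref{sec:mech}. The first says that its two parts agree where they meet.

\begin{lemma}\label{lem:agree}
If $2R-1<\Delta(P)\le2R$, then the market rule and the fallback rule return the same matching.
\end{lemma}
\begin{proof}
We have $\Delta(P^a)>2R-2$ for every $a$ outside the sample, so $t(P)$ and all the $t(P^a)$ lie in $[0,1]$. At these times the plan does not depend on the time or on the ordinary reports. The market rule therefore uses the same plan and the same queues as the fallback rule. By Lemma~\ref{lem:market}, it returns a matching $\mu$ in which $c_1,\dots,c_k$ are full.

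Under the market rule each applicant chooses from some menu $2^{C_j}$. The index $j$ is nondecreasing along the fallback order, because the queue of $g_j$ is offered $2^{C_j}$ until $c_j$ runs out and $2^{C_{j+1}}$ afterwards. Let $a$ have the menu $2^{C_j}$, and suppose that serial dictatorship agrees with $\mu$ on her predecessors. All seats of $c_1,\dots,c_{j-1}$ are held in $\mu$ by applicants with smaller indices, and these precede $a$. So she can choose only subsets of $C_j$. The best of these is $\mu(a)$, and it is available since $\mu$ is a matching. The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:truth}
Under $\phi_\Omega$, each applicant outside the sample receives her best schedule in a menu that does not depend on her report.
\end{lemma}
\begin{proof}
Fix such an applicant $a$ and the reports of everyone else.

\medskip\noindent
{\bf Case 1: some report of $a$ gives $\Delta>2R$.} Then all her reports give $\Delta>2R-1$. By Lemma~\ref{lem:agree}, the outcome is that of the fallback rule whatever she reports. The fallback order depends only on the reports of the sample and of the group members outside the queues. These applicants come first and receive their favourites, since $q_c\ge s+GU$. If $a$ is one of them, her menu is $2^C$. Otherwise she cannot affect the order or the choices of her predecessors.

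\medskip\noindent
{\bf Case 2: every report of $a$ gives $\Delta\le2R$.} Then the market rule is always used. The profile $P^a$ does not depend on her report. This settles the claim if $a$ is ordinary, or is a group member who does not join a queue.

Suppose then that $a$ is the $i$th member of $A_g$ and that $i\le Uw_g(t(P^a))$. For any ordinary applicant $a'$, the profiles $P^{a'}$ and $P^a$ differ in at most two reports. Whatever $a$ reports, we thus have
\[
i\le Uw_g(t(P^{a'}))+O(U/R)\le Uw_g(t(P^{a'}))+R .
\]
So $a$ is not counted in any plan used in step 1. Her report can affect steps 1--3 only through the clock, and hence only through whether it is eager for $g$. The same is then true of the run of \Fill{} up to her turn. Consequently all eager reports lead to the same offer $Z\in\{Z_g,Z_g^-\}$. A report $\theta$ that is not eager may lead to the other offer, but it receives $\theta(Z_g)=\theta(Z_g^-)$ in either case. So every report $\theta$ receives $\theta(Z)$.
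\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Fix $m\ge1$ and $\beta>0$. SBM is universally truthful and returns a POM on every instance with $m$ courses. Moreover, every regular pair has a neighbourhood $\mathcal N$ and a threshold $n_0$ with the following property. On every instance with $n\ge n_0$ and $(\pi_P,q/n)\in\mathcal N$, with probability at least $1-1/n$, the matching returned is supported by a price under which all but at most $n^{2/3}\ln n$ applicants have budgets in $[1,1+\beta]$.
\end{theorem}
\begin{proof}
Pareto optimality is Corollary~\ref{cor:pom}. For truthfulness, fix the numbering. If $q_c<s$ for some $c$, then no index $j$ qualifies whatever is reported, and SBM is a serial dictatorship. Otherwise the members of the sample always receive their favourites. The other applicants cannot influence which rule is selected, and each rule is truthful for them, either by Lemma~\ref{lem:truth} or because it is a serial dictatorship.

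Now take a regular pair and a set $\Omega_j$ that contains it. Let $\mathcal N$ be a ball around the pair whose closure lies in $\Omega_j$. We use Hoeffding's inequality for sampling without replacement \cite{Hoe63}: among $i$ uniformly chosen applicants, the number with types in a set $E$ differs from $i\pi_P(E)$ by more than $h$ with probability at most $2\exp(-2h^2/i)$. For each $E\subseteq\Theta$, it gives $|\hat\pi(E)-\pi_P(E)|\le R/(2n)$ except with probability
\[
2\exp\big(-sR^2/(2n^2)\big)\le2\exp\big(-(\ln n)^{3/2}/2\big).
\]
Likewise, each of the $O(n)$ counts in the definition of $\Delta$ is within $R/2$ of its mean, except with probability $2\exp(-R^2/(2n))$. For large $n$, all these events hold simultaneously with probability at least $1-1/n$.

In that case $(\hat\pi,q/n)\in\Omega_j$, so some rule $\phi_{\Omega_{j'}}$ is selected. Also $\Delta(P)\le R$; note that $\Delta$ is the same for all the rules. For the selected rule, $t(P)=2T+1$ and all the times $t(P^a)$ lie in $[2T,2T+1]$. By Lemma~\ref{lem:market}, every ordinary applicant has a budget in $[1,1+\beta]$. The other applicants number $s+GU\le n^{2/3}\ln n$.
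\end{proof}

Taking $\beta=1/m$ and applying Lemmas~\ref{lem:welfare} and~\ref{lem:regular}, we obtain the statement about envy.

\begin{corollary}\label{cor:ef1}
For each $m$ there is a universally truthful mechanism that always returns a POM and has the following property. Along any sequence of instances with $n\to\infty$ and $(\pi_P,q/n)\to(\pi,\kappa)$, where $(\pi,\kappa)$ is regular, with probability tending to $1$ its output is EF1 on all but $n^{2/3}\ln n$ applicants. This covers every rich $\pi$ with almost every $\kappa>0$, and every $\kappa>0$ with almost every $\pi$.
\end{corollary}

SBM lets applicants move the clock without changing their own schedules. We conclude by showing that some influence of this kind is unavoidable. A deterministic mechanism is \emph{non-bossy} if a change of report that leaves the applicant's own schedule unchanged leaves the whole matching unchanged. Our argument is in the spirit of P\'apai's \cite{Pap01}, adapted to courses with many seats.

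\begin{theorem}\label{thm:bossy}
Let $C=\{c,d\}$, with both quotas between $0.3n$ and $0.4n$. Suppose that at least $0.9n$ applicants rank $\{c,d\}$ first and $\emptyset$ last. Let $\mu$ be the matching returned by any truthful and non-bossy mechanism on $\Theta^A$ that always returns a POM. Then every set of applicants on which $\mu$ is EF1 omits at least $n/10$ applicants.
\end{theorem}
\begin{proof}
Suppose that an applicant receives $x$ and changes her report so that no new schedule is ranked above $x$. By truthfulness she still receives $x$, and by non-bossiness the matching is unchanged. We refer to this as monotonicity.

Call the applicants who rank $\{c,d\}$ first and $\emptyset$ last \emph{keen}. We claim that there are no keen $a,a'$ with $\mu(a)=\{c\}$ and $\mu(a')=\{d\}$. Suppose otherwise. By monotonicity, the outcome is still $\mu$ when every other applicant moves her own schedule to the top. Let $\theta$ rank $\{c,d\}$ first and $\emptyset$ second, and let $a$ report $\theta$. She cannot receive $\{c,d\}$, by truthfulness, so she receives $\emptyset$, by Pareto optimality. All the others can then have their favourites simultaneously, and so they do. In particular $a'$ receives $\{c,d\}$. By monotonicity, the matching stays the same when $a'$ also reports $\theta$. Making the two changes in the opposite order shows that $a$ receives $\{c,d\}$ at this same profile, a contradiction.

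By symmetry, assume that no keen applicant receives exactly $\{d\}$. There are at most $0.8n$ seats, so at least $0.1n$ keen applicants receive $\emptyset$. By Pareto optimality $d$ is full. Keen applicants hold at least $0.2n$ of its seats, and all of these applicants receive $\{c,d\}$. A set on which $\mu$ is EF1 cannot contain both a keen applicant with $\emptyset$ and an applicant with $\{c,d\}$, so it omits one of the two groups.
\end{proof}

The hypotheses of Theorem~\ref{thm:bossy} hold on an open set of pairs $(\pi,\kappa)$, almost all of which are regular. On these markets every lottery over non-bossy, truthful and Pareto optimal mechanisms needs $n/10$ exceptions, whereas SBM needs $o(n)$.

\section{Future work}\label{sec:future}

The fairness guarantee leaves out a set of limits of measure zero, which may include highly symmetric markets. We do not know whether regularity can be dropped. It would also be of interest to allow ties, as in \cite{CEF16}; indifferent applicants can keep the prices of several courses equal, a situation that our construction passes through only one pair at a time. Finally, we have not tried to optimize the number of exceptions, and our use of a fixed point theorem and of a countable cover gives no bound on the running time. Determining the least possible number of exceptions, and finding a version of SBM for markets of realistic size, remain open.

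\end{document}
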